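\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\supp}{supp}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TO}{\mathrm{Top}/\mathrm{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

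\title[A-FOLIATIONS OF ARBITRARY CODIMENSION]{A-FOLIATIONS OF ARBITRARY CODIMENSION ON COMPACT SIMPLY-CONNECTED MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C12, 57R30, 57S15}
\keywords{singular Riemannian foliation, aspherical foliations, torus actions}

\begin{abstract}
On a compact simply-connected manifold, a singular Riemannian foliation with closed aspherical leaves, of any codimension, is shown to be the pull-back of a unique smooth torus action by a map homotopic to a homeomorphism. The foliation is itself given by a torus action if its leaves have dimension at most three, if its principal leaves are flat, or if the manifold is a round sphere. The bound three is optimal in every codimension at least two. In dimensions at least five we also determine which manifolds carry such a foliation of codimension two.
\end{abstract}

\maketitle

\section{Main results}

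The orbits of an isometric torus action form a singular Riemannian foliation whose leaves are closed and aspherical. Galaz-Garc\'ia and Radeschi \cite{GR} called any foliation with these two properties an \emph{$A$-foliation}, and proved that on a compact simply-connected manifold its principal leaves are homeomorphic to tori. This raises the problem of measuring how far such a foliation is from a torus action. We call a foliation \emph{homogeneous} if its leaves are the orbits of a smooth action of a compact connected Lie group. The action need not preserve the given metric.

On compact simply-connected manifolds, $A$-foliations of dimension one and of codimension one are homogeneous \cite{GR}. The main theorem of Corro \cite{Co} asserts the same in codimension two. Our first result attaches a torus action to every $A$-foliation, with no restriction on its dimension or codimension.

\begin{theorem}\label{T:A}
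Let $\fol$ be a $k$-dimensional $A$-foliation on a compact, simply-connected Riemannian manifold $M$. There exist a compact Riemannian manifold $N$ with an effective isometric $\T^k$-action, and a smooth map $\Phi\colon M\to N$ transverse to the orbits, such that:
\begin{enumerate}[(i)]
\item The leaves of $\fol$ are the preimages of the orbits, and the principal leaves are the preimages of the free orbits.
\item The map $\Phi$ restricts to a homotopy equivalence from each leaf to the corresponding orbit.
\item The induced map $M/\fol\to N/\T^k$ is an isometry.
\item The map $\Phi$ is homotopic to a homeomorphism.
\end{enumerate}
Properties (i) and (ii) determine $N$ up to equivariant diffeomorphism and automorphisms of $\T^k$.
\end{theorem}

The foliation is homogeneous exactly when $\Phi$ can be chosen to be a diffeomorphism. We achieve this in three situations.

\begin{theorem}\label{T:B}
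An $A$-foliation $\fol$ of any codimension on a compact, simply-connected Riemannian manifold $M$ is homogeneous if one of the following holds:
\begin{enumerate}[(i)]
\item $\dim\fol\leqslant 3$.
\item The principal leaves are flat in the induced metric.
\item $M$ is a round sphere. In this case the action is linear.
\end{enumerate}
\end{theorem}

Part (i) contains the theorem on foliations by circles of \cite{GR}, and the cases $\dim M\leqslant5$ of the main theorem of \cite{Co}. Part (ii) shows that all $B$-foliations, in the sense proposed in \cite{Co}, are homogeneous. For regular foliations this was proved by Corro \cite{Co2} by means of collapsing theory, and singular foliations with flat leaves are studied from that viewpoint in \cite{Co3}. Since the orbits of an isometric torus action are flat, an $A$-foliation is homogeneous if and only if (ii) holds for some compatible metric. Part (iii) was known for leaves of dimension at most three, by the work of Radeschi \cite{Ra}.

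The bound in (i) cannot be improved in any codimension larger than one.

\begin{theorem}\label{T:C}
For all $k\geqslant4$ and $q\geqslant2$ there is a non-homogeneous $A$-foliation of dimension $k$ and codimension $q$ on a compact, simply-connected manifold. Consequently, all $A$-foliations of dimension $k$ and codimension $q$ on such manifolds are homogeneous if and only if $k\leqslant3$ or $q\leqslant1$.
\end{theorem}

In particular, the main theorem of \cite{Co} does not hold as stated in any dimension $n\geqslant6$. The first counterexample lives on $\Sp^3\times\Sp^3$. The difficulty lies in the comparison arguments of \cite[Sections 4 and 5]{Co}. A trivialization of the principal part differs from the product structures near the singular leaves by families of diffeomorphisms of tori, and the weights of the leaf space do not record these families. We do not use the results of \cite{Co}. Our examples with $k=4$ and with $(k,q)=(5,3)$ rely on the preprints quoted in Theorem~\ref{T:four}, and nothing else in this article depends on them.

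What holds in codimension two is the following characterization. It shows that Theorem~\ref{T:A}(iv) is the only restriction on the manifold.

\begin{theorem}\label{T:D}
A compact, simply-connected smooth $n$-manifold, $n\geqslant5$, admits a metric with an $A$-foliation of codimension two if and only if it is homeomorphic to a smooth manifold with a smooth effective $\T^{n-2}$-action.
\end{theorem}

To construct $N$ we replace the leaves in each tubular neighborhood by their Albanese tori, a device familiar from the study of actions on aspherical manifolds (cf.\ \cite{CR}). A division lemma, in the spirit of Haefliger and Salem \cite{HS}, shows that the pieces fit together smoothly across the singular leaves. This requires the infinitesimal foliations to be homogeneous, so the construction and Theorem~\ref{T:B}(iii) are proved by a common induction. Exotic families of diffeomorphisms of tori were brought into this subject by Farrell and Wu \cite{FW}.

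Section~\ref{S:prelim} collects the results we quote and three general lemmas. In Section~\ref{S:models} we construct $\Phi$ and treat round spheres. In Section~\ref{S:homog} we finish the proofs of Theorems~\ref{T:A} and~\ref{T:B}. Theorem~\ref{T:D} is proved in Section~\ref{S:codim2}, and Theorem~\ref{T:C} in Section~\ref{S:examples}.

\section{Preliminaries}\label{S:prelim}

\subsection{Torus actions}

We write the group $\T=\T^k=\R^k/\Z^k$ multiplicatively, and denote by $e^\xi$ the image of $\xi\in\R^k$. On a $\T$-manifold $N$ we denote by $\xi^\ast$ the action field of $\xi$, and by $\T_y$ the isotropy group at $y$. For maps $f\colon Y\to N$ and $u\colon Y\to\R^k$ we write $e^uf$ for the map $y\mapsto e^{u(y)}f(y)$. A smooth map $f$ is transverse to all orbits if and only if $(y,t)\mapsto tf(y)$ is a submersion. In this case $e^uf$ is also transverse to the orbits, for every smooth $u$.

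An effective torus action on a connected manifold is free on an open dense set. A compact connected Lie group acting effectively on a closed aspherical manifold is a torus \cite{CR}. Hence, if such a group acts with aspherical orbits, its commutator subgroup acts trivially. In particular, a homogeneous $A$-foliation of dimension $k$ is given by an effective $\T^k$-action.

\begin{lem}\label{L:division}
Let $N$ be a $\T$-manifold in which the free orbits are dense, and let $f\colon Y\to N$ be transverse to the orbits. If $X$ is a smooth vector field along $f$ tangent to the orbits, there is a unique smooth map $w\colon Y\to\R^k$ with $X(y)=w(y)^\ast(f(y))$.
\end{lem}

\begin{proof}
Uniqueness follows from the density of the free orbits, so the problem is local. Replacing $Y$ by $Y\times\T$, we may assume that $f$ is a submersion. Near a point of $N$ with isotropy algebra $\kk$, write $\R^k=\mm\oplus\kk$. There are coordinates $\mm\times\R^l\times\C^m$ in which $\mm$ acts by translations of the first factor, and $\kk$ acts on $\C^m$ with weights $\lambda_1,\ldots,\lambda_m$. The map $\lambda=(\lambda_j)\colon\kk\to\R^m$ is injective.

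Let $z_j=x_j+iy_j$ be the $j$-th complex coordinate of $f$, and $X_j'+iX_j''$ that of $X$. Then $x_jX_j'+y_jX_j''=0$. As $x_j,y_j$ are part of a coordinate system on $Y$, we get $X_j'+iX_j''=ih_jz_j$ with $h_j$ real and smooth. The vector $h=(h_j)$ lies in $\lambda(\kk)$ on a dense set, hence everywhere. Let $w$ be the sum of $\lambda^{-1}(h)$ and the $\mm$-component of $X$.
\end{proof}

\subsection{Singular Riemannian foliations}

Foliated manifolds are connected and have no boundary. A set is \emph{saturated} if it is a union of leaves, and a function is \emph{basic} if it is constant on the leaves. The leaves of maximal dimension form the regular stratum $M_{\reg}$. Those among them with trivial holonomy are \emph{principal}, and they form an open, dense and connected set.

\begin{thm}[\cite{GR}, Corollary B and Sections 3 and 4]\label{T:GR}
The infinitesimal foliations of an $A$-foliation $(M,\fol)$ are $A$-foliations. If $M$ is compact and simply connected, then a principal leaf $L$ is homeomorphic to a torus, and $\pi_1(L)\to\pi_1(M_{\reg})$ is onto.
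\end{thm}

We use the Slice Theorem of Mendes and Radeschi \cite[Theorem A and Section 3]{MR} in the following form. Let $L$ be a closed leaf, $x\in L$ and $V=\nu_xL$. Consider the linear isometries $p\colon V\to\nu_yL$, $y\in L$, such that $\exp(pv)$ and $\exp(v)$ lie in the same leaf for all small $v$. They form a smooth principal bundle over $L$. Let $P$ be the component of the identity, and $K\subset\mathrm{O}(V)$ its structure group, which is compact. Then $[p,v]\mapsto\exp(pv)$ identifies
\begin{equation}\label{E:tube}
U=P\times_KV^\varepsilon
\end{equation}
with the $\varepsilon$-tube around $L$, and the leaves in $U$ are the sets $L_v=[P,v]\cong P/K_v$. Functions of the distance to $L$ provide smooth basic partitions of unity subordinate to any finite cover by tubes.

\subsection{Diffeomorphisms and homeomorphisms of tori}

Let $K\subset\T$ be a closed subgroup acting smoothly and freely on a closed manifold $P$, and let $a\colon P\to\T$ be a smooth $K$-equivariant map which is a homotopy equivalence. We set
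\[
\DD(a)=\{w\in C^\infty(P,\R^k)\mid e^wa\text{ is a diffeomorphism}\},
\]
and denote by $\DD(a)^K$ the subspace of $K$-invariant maps. For $a=\id_\T$ we write $\DD_k$. Through $\xi\mapsto\xi+w(e^\xi)$, this is the group of diffeomorphisms of $\R^k$ commuting with $\Z^k$.

\begin{lem}\label{L:low}
If $d=\dim\T/K\leqslant3$, then $\DD(a)^K$ is non-empty and weakly contractible.
\end{lem}

\begin{proof}
For invariant $w$, the map $e^wa$ is a map of principal $K$-bundles. It is a diffeomorphism if and only if the induced map $P/K\to\T/K$ is one, and this does not depend on the component of $w$ in the Lie algebra $\kk$ of $K$. The homotopy equivalence $P/K\to\T/K$ induced by $a$ is homotopic to a diffeomorphism. For $d=3$ this follows from the Poincar\'e conjecture \cite{MT} and Waldhausen's theorem \cite{Wal}. Thus $\DD(a)^K\cong C^\infty(P/K,\kk)\times\DD_d$. For $d\leqslant3$ the inclusion of $\T^d$ into the group $\DD_d/\Z^d$ of diffeomorphisms homotopic to the identity is a homotopy equivalence \cite{EE,Ha1,Ha2}. Hence $\DD_d$ is weakly contractible.
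\end{proof}

This fails for $d=4$.

\begin{thm}[\cite{BG}, \cite{Wat}, \cite{LZ}]\label{T:four}
The groups $\pi_0(\DD_4)$ and $\pi_1(\DD_4)$ are non-trivial.
\end{thm}

Indeed, $\pi_0\Diff_\partial(\Sp^1\times\D^3)$ is infinite by Budney and Gabai \cite{BG}, and $\pi_1\Diff_\partial(\D^4)$ is infinite by Watanabe \cite{Wat}. Extend these diffeomorphisms to $\T^4$ by the identity, and use them to pull back a linear symplectic form. Lou and Zhang \cite[Theorems A and B]{LZ} prove that the resulting maps to the space of cohomologous symplectic forms are injective on all $\pi_i$, $i\geqslant 0$. Both maps factor through $\DD_4$.

In high dimensions we use the topological rigidity of tori \cite[Essay V, Appendix C]{KS}: for $d\geqslant5$, a homotopy equivalence from a compact manifold to $\T^d\times\D^j$ which is a homeomorphism between the boundaries is homotopic, relative to the boundary, to a homeomorphism.

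\begin{lem}\label{L:block}
Let $E\to B$ be a topological bundle of closed manifolds over a compact smooth manifold, possibly with boundary. Let $F\colon E\to B\times\T^d$, $d\geqslant5$, be a map over $B$ which is a homotopy equivalence on each fiber and a homeomorphism over $\partial B$. Then $F$ is homotopic, relative to the boundary, to a homeomorphism.
\end{lem}

\begin{proof}
Triangulate $B$. We deform $F$ through maps sending $E|_\sigma$ to $\sigma\times\T^d$ for every simplex $\sigma$. If $F$ is already a homeomorphism over $\partial\sigma$, rigidity deforms it, relative to $E|_{\partial\sigma}$, to a homeomorphism over $\sigma$. The homotopy extends successively over the simplices containing $\sigma$. We conclude by induction on the skeleta.
\end{proof}

\section{Comparison of $A$-foliations to torus actions}\label{S:models}

Let $\fol$ be a $k$-dimensional $A$-foliation on a compact, simply-connected manifold $M$. In the next two subsections we assume that
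\begin{equation}\label{E:star}
\text{every infinitesimal foliation of $\fol$ is given by a linear torus action.}
\end{equation}
We then show that this always holds.

\subsection{Tubular neighborhoods of the leaves}

For $x\in M_{\reg}$ let $\Lambda_x\subset\pi_1(L_x,x)$ be the kernel of the holonomy. By local Reeb stability these groups form a local system $\Lambda$ on $M_{\reg}$. Its monodromy along a loop in a principal leaf is a conjugation in an abelian group. By Theorem~\ref{T:GR}, $\Lambda$ is therefore trivial. We fix a trivialization $\Lambda\cong\Z^k$ and call it the \emph{marking}.

\begin{lem}\label{L:local}
In the tube \eqref{E:tube}, the group $K$ acts freely on an open dense set $V_{\prin}\subset V$, which corresponds to the principal leaves $L_v\cong P$. There are an embedding $K\subset\T$ and a smooth $K$-equivariant homotopy equivalence $a\colon P\to\T$ which induces the marking on these leaves.
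\end{lem}

\begin{proof}
By \eqref{E:star}, the orbits of the identity component $K^0$ are the infinitesimal leaves, so $K^0$ is a torus. Choose $v$ such that both the orbit $Kv$ and the leaf $L_v$ are principal. Then $K_v$ is finite and $P\to L_v$ is a covering. Hence $P$ is a homotopy torus, and $K_v$ acts trivially on $\pi_1(P)=H_1(P)$. Since $P/K^0$ covers $L$, it is aspherical, and $\pi_1(K^0)\to\pi_1(P)$ is injective. It follows that $K_v$ commutes with $K^0$, so it acts trivially on the tangent space of $Kv$ at $v$. It also acts trivially on the normal space, because the orbit is principal. Thus $K_v$ is trivial.

Consequently, whenever $K_v$ is finite it acts faithfully on the normal space of $Kv$, and $P\to L_v$ is the holonomy covering. The set of these $v$ is connected, since its complement is a finite union of subspaces of codimension at least two. So the isomorphism $H_1(P)\cong\Lambda_{[p,v]}\cong\Z^k$ does not depend on $(p,v)$. Comparing $(p,v)$ with $(p\kappa^{-1},\kappa v)$, we see that every $\kappa\in K$ acts trivially on $H_1(P)$.

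By averaging, we represent this isomorphism by a $K$-invariant closed $\R^k$-valued $1$-form. Its integral is a homotopy equivalence $a\colon P\to\T$ with $a(p\kappa)=a(p)\rho(\kappa)$ for a homomorphism $\rho\colon K\to\T$. If $\rho$ is not injective, its kernel contains an element $\kappa$ of prime order $\ell$. Lift $a$ to $\tilde a\colon\widetilde P\to\R^k$, and choose the lift $\tilde\kappa$ which preserves $\tilde a$. Then $\tilde\kappa^\ell$ is a deck transformation preserving $\tilde a$, hence the identity. So $\Z_\ell$ acts freely on the contractible manifold $\widetilde P$, which is impossible.
\end{proof}

\subsection{Models}

A \emph{model} of a saturated open set $U\subset M$ is a smooth map $\Phi\colon U\to N$ to a $\T$-manifold with three properties: it is transverse to the orbits, the preimage of every orbit is a leaf, and it sends each principal leaf to a free orbit by a map inducing the marking. In this case $\dim N=\dim M$, and the free orbits are dense in $N$. Models restrict to saturated open subsets. If $\Phi$ is a model, so is $e^u\Phi$ for any smooth $u$. By Lemma~\ref{L:local}, each tube has the \emph{standard model}
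\[
\Phi_0\colon P\times_KV^\varepsilon\to\T\times_KV^\varepsilon,\qquad\Phi_0[p,v]=[a(p),v],
\]
which restricts to a homotopy equivalence $P/K_v\to\T/K_v$ on every leaf.

In a tube we can average a function $u[p,v]$ over $p$, with respect to a smooth $K$-invariant probability measure on $P$. We combine finitely many of these operators by a basic partition of unity. This gives a linear operator $R$, defined leaf by leaf by probability measures, which takes smooth functions on saturated open sets to smooth basic functions.

\begin{lem}\label{L:unique}
Let $\Phi\colon U\to N$ and $\Phi'\colon U\to N'$ be models. There is a unique pair consisting of an equivariant diffeomorphism $g\colon N\to N'$ and a smooth map $u\colon U\to\R^k$ such that $\Phi'=e^u(g\circ\Phi)$ and $Ru=0$.
\end{lem}

\begin{proof}
Given two such pairs, $g_1$ and $g_2$ differ by a translation on each free orbit. So $u_1-u_2$ is constant on each principal leaf, and it vanishes because $Ru_1=Ru_2$. This proves uniqueness, and reduces existence to the case of a tube. The normalization can always be achieved: the basic map $Ru$ descends to a smooth invariant map on $N$ through the surjective submersion $U\times\T\to N$, and we replace $(g,u)$ by $(e^{Ru}g,u-Ru)$. It is therefore enough to compare $\Phi'$ with $\Phi=\Phi_0$.

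Let $f(p,v)=\Phi'[p,v]$. The derivatives of $f$ along $P$ are tangent to the orbits. By Lemma~\ref{L:division} they are given by $\R^k$-valued $1$-forms $\beta_v$ on $P$, which depend smoothly on $v\in V^\varepsilon$. For $v\in V_{\prin}$, the form $\beta_v$ is the differential of a map from $P$ to a free orbit inducing the marking. So $\beta_v-da$ is exact for these $v$, and by continuity for all $v$. Write
\[
\beta_v-da=du(\cdot,v),\qquad\int_Pu(\cdot,v)=0 .
\]
Then $u$ is smooth and, by uniqueness, invariant under $(p,v)\mapsto(p\kappa^{-1},\kappa v)$. The point $\sigma(v)=e^{-u(p,v)}a(p)^{-1}f(p,v)$ does not depend on $p$, and $\sigma(\kappa v)=\kappa\sigma(v)$. Hence $g[t,v]=t\sigma(v)$ is a smooth equivariant map with $\Phi'=e^u(g\circ\Phi_0)$.

Since $\Phi'$ is transverse to the orbits, $g$ is a submersion, and thus a local diffeomorphism. It induces a bijection of orbit spaces, so it is onto, and it is injective on the open dense set of free orbits. A local diffeomorphism which is injective on an open dense set is injective.
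\end{proof}

\begin{prop}\label{P:model}
There is a model $\Phi\colon M\to N$. Every model of $M$ is a homotopy equivalence, and restricts to a homotopy equivalence from each leaf to its orbit.
\end{prop}

\begin{proof}
Take any finite cover by tubes $U_\alpha$, with standard models $\Phi_\alpha\colon U_\alpha\to N_\alpha$ and a basic partition of unity $\varphi_\alpha$. On $U_\alpha\cap U_\beta$, Lemma~\ref{L:unique} gives $\Phi_\alpha=e^{u_{\alpha\beta}}(g_{\alpha\beta}\circ\Phi_\beta)$. By uniqueness, $g_{\alpha\gamma}=g_{\alpha\beta}g_{\beta\gamma}$ and $u_{\alpha\gamma}=u_{\alpha\beta}+u_{\beta\gamma}$. The $N_\alpha$ therefore glue to a $\T$-manifold $N$, which is Hausdorff because $M/\fol$ is. The maps
\begin{equation}\label{E:glue}
\Phi|_{U_\alpha}=e^{-u_\alpha}\Phi_\alpha,\qquad u_\alpha=\sum_\beta\varphi_\beta u_{\alpha\beta},
\end{equation}
agree on the overlaps and define a model. The claim about the leaves holds for standard models, hence for all models by Lemma~\ref{L:unique}.

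The surjective submersion
\begin{equation}\label{E:Psi}
\Psi\colon M\times\T\to N,\qquad\Psi(x,t)=t^{-1}\Phi(x),
\end{equation}
is proper, so it is a fiber bundle. Its fiber $P_y=\{(x,t)\mid\Phi(x)=ty\}$ is the pull-back to a leaf of the principal $\T_y$-bundle $\T\to\T y$. So the projection $a_y\colon P_y\to\T$ is $\T_y$-equivariant and a homotopy equivalence. It follows that $(x,t)\mapsto(\Psi(x,t),t)$ is a fiberwise homotopy equivalence $M\times\T\to N\times\T$. Its composition with the diffeomorphism $(y,t)\mapsto(ty,t)$ is $\Phi\times\id$. Thus $\Phi$ is a homotopy equivalence.
\end{proof}

\begin{cor}\label{C:criterion}
Let $\Phi$ be a model of $M$. Then $\fol$ is homogeneous if and only if $e^u\Phi$ is a diffeomorphism for some smooth $u\colon M\to\R^k$. For this it suffices that $e^u\Phi$ be a local diffeomorphism from each leaf to its orbit.
\end{cor}

\begin{proof}
If $\fol$ is homogeneous then, after an automorphism of $\T$, the identity of $M$ is a model, and Lemma~\ref{L:unique} applies. The converse is clear. A homotopy equivalence of closed manifolds which is a local diffeomorphism is a diffeomorphism. Together with transversality this gives the last claim.
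\end{proof}

\subsection{Infinitesimal foliations}

Let $\fol$ be a closed singular Riemannian foliation of a Euclidean space $V$ having $\{0\}$ as a leaf, and let $\mathcal A$ be its algebra of basic polynomials. We recall the results of Lytchak and Radeschi \cite{LR}. The graded algebra $\mathcal A$ is finitely generated and separates the leaves. Taking mean values over the regular leaves defines an operator $\Av$ from polynomials to $\mathcal A$. On the unit sphere $\Sp(V)$ it is the $L^2$-orthogonal projection onto the basic functions, and it commutes with the Laplacian. Hence $\mathcal A$ is closed under $\Delta$, and therefore under $(f,h)\mapsto\langle\nabla f,\nabla h\rangle$. The use of quadratic basic polynomials to detect saturated subspaces below follows Mendes and Radeschi \cite{MR2}.

\begin{thm}\label{T:sphere}
If the leaves of $(V,\fol)$ are aspherical, then they are the orbits of a torus in $\mathrm{SO}(V)$.
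\end{thm}

\begin{proof}
We use induction on $\dim V$. The claim is clear for $\dim V\leqslant2$, so let $\dim V\geqslant3$.

\emph{Case 1: there is a saturated subspace $0\neq W\neq V$.} The distance to $W$ is basic, so $W^\perp$ is saturated too. Since the leaves are equidistant and nearest points in a subspace are unique, the orthogonal projection onto a saturated subspace maps leaves into leaves. Applying the induction hypothesis to $W$ and $W^\perp$, we get $V=\R^l\oplus\C^m$, where $\R^l$ is foliated by points, and each coordinate line of $\C^m$ is saturated and foliated by circles. Thus $|z_j|^2\in\mathcal A$, and every leaf lies in an orbit of the standard action of $G=\T^m$.

In polar coordinates on the $j$-th line, let $E_j=r_j\partial_{r_j}$ and $\partial_j=\partial_{\theta_j}$, and let $\Delta_j$ be the Laplacian. The algebra $\mathcal A$ is preserved by $E_j=\frac12\langle\nabla|z_j|^2,\nabla\,\cdot\,\rangle$, hence by $\Delta_j=\frac12[\Delta,E_j]$, hence by $\partial_j^2=|z_j|^2\Delta_j-E_j^2$. For $f\in\mathcal A$ we obtain
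\[
(\partial_jf)^2=\tfrac12\partial_j^2(f^2)-f\,\partial_j^2f\in\mathcal A .
\]
As the leaves are connected, $\partial_jf\in\mathcal A$. So $G$ preserves $\mathcal A$, and $\mathcal A\otimes\C$ is generated by finitely many non-zero weight vectors $f_i$. Let $H\subset G$ be the common kernel of their weights. Then $H$ preserves every leaf, and the leaf through $v$ equals $Hv$ whenever all $f_i(v)\neq0$. Continuous $H$-invariant functions are thus constant on a dense set of leaves and, by equidistance, on all leaves. So the leaves are the orbits of $H$ and, being connected, of $H^0$.

\emph{Case 2: there is no such subspace.} Let $L\subset\Sp(V)$ be any leaf and $p\in L$. Let $\mu$ be a weak limit of the normalized volume measures of regular leaves in $\Sp(V)$ converging to $L$. It is supported in $L$, and $\int f\,d\mu=\Av(f)(p)$ for polynomials $f$. We claim that
\[
F_d(v)=\int\langle x,v\rangle^d\,d\mu(x)
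\]
is basic for every $d$. On the sphere, $\langle x,v\rangle^d$ is a linear combination of the reproducing kernels $\sum_iY_i(x)Y_i(v)$ of spaces of spherical harmonics. We can choose the orthonormal bases so that each $Y_i$ is either basic or annihilated by $\Av$. Only the basic $Y_i$ survive integration in $x$, which proves the claim. The zero set of $F_2$ is the saturated subspace $(\supp\mu)^\perp$, so $\supp\mu$ spans $V$. In particular no leaf in $\Sp(V)$ is a point.

By Theorem~\ref{T:GR} and induction, the foliation of $\Sp(V)$ satisfies \eqref{E:star}. Proposition~\ref{P:model} gives a model $\Sp(V)\to N$, where $N$ is a homotopy sphere. Borel's formula \cite[Chapter XIII]{Bo} states that
\[
\dim N-\dim N^\T=\sum_H(\dim N^H-\dim N^\T),
\]
where $H$ runs over the subtori of codimension one and $\dim\emptyset=-1$. So some orbit of $N$ has dimension at most one. We may therefore take $L$ to be a circle. Being smooth and algebraic, $L$ is real analytic \cite[Proposition 8.1.8]{BCR}. The non-constant function $\langle\cdot,p\rangle$ thus has finite level sets on $L$.

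Let $\mathcal L\subset\nu_pL$ be a leaf of the infinitesimal foliation of $\Sp(V)$ at $p$. The number $F_d(p+t\xi)$ is independent of $\xi\in\mathcal L$, for all $d$ and all small $t>0$. Comparing coefficients of $t$, we see that the image of $\mu$ under $x\mapsto(\langle x,p\rangle,\langle x,\xi\rangle)$ has moments independent of $\xi$. So its support is independent of $\xi\in\mathcal L$. This support meets each line $\{c\}\times\R$ in a finite set. For fixed $x\in\supp\mu$, the function $\langle x,\cdot\rangle$ therefore takes finitely many values on the connected set $\mathcal L$, and it is constant. As $\supp\mu$ spans $V$, the leaf $\mathcal L$ is a point.

Hence $L$ is a regular leaf, and $\fol$ is a regular one-dimensional foliation of $\Sp(V)$. By Gromoll and Grove \cite{GG}, such a foliation is given by a one-parameter group of isometries. Its closure is a torus with the same orbits.
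\end{proof}

Taking cones, we obtain Theorem~\ref{T:B}(iii). Moreover \eqref{E:star} always holds, so the results of this section apply to all $A$-foliations on compact, simply-connected manifolds.

\section{Homogeneous $A$-foliations}\label{S:homog}

\subsection{Leaves of dimension at most three}

\begin{proof}[Proof of Theorem~\ref{T:B}(i)]
Let $\Phi$ be a model. The bundle $\Psi$ of \eqref{E:Psi} is equivariant for the action $s(x,t)=(x,ts^{-1})$. So the spaces $\DD(a_y)$, $y\in N$, form a $\T$-space over $N$. Let $K\subset\T$ be a closed subgroup. Over the fixed set $N^K$ the fibers $P_y$ form a locally trivial family of free $K$-manifolds. In a local trivialization, $a_y=e^{c_y}a_{y_0}$ with $c_y$ invariant under $K$ and continuous in $y$. Hence the spaces $\DD(a_y)^K$ form a fiber bundle over $N^K$. Its fibers are non-empty and weakly contractible by Lemma~\ref{L:low}.

By \cite{Il}, $N$ is a finite $\T$-CW complex. Extending an equivariant section over a cell $\T/K\times\D^j$ amounts to extending a section of the bundle just described from $\partial\D^j$ to $\D^j$, and this is always possible. We obtain a continuous equivariant section $y\mapsto w_y\in\DD(a_y)$. It is a $\T$-invariant map $w\colon M\times\T\to\R^k$ which is continuous together with its derivatives along the fibers of $\Psi$.

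Using local trivializations and a partition of unity on $N$, approximate $w$ by a smooth map, in the $C^1$-norm along the fibers. Then average over $\T$. The result is still close to $w$, and it is the pull-back of a smooth map $u\colon M\to\R^k$. For a good enough approximation, all the maps $e^ua_y\colon P_y\to\T$ are diffeomorphisms. Their quotients by $\T_y$ are the restrictions of $e^u\Phi$ to the leaves, and Corollary~\ref{C:criterion} applies.
\end{proof}

\subsection{Flat leaves}

Assume that the principal leaves are flat. The marking identifies each of them affinely with $\R^k/\Z^k$, up to a translation. Its tangent spaces become $\R^k$, with a Euclidean norm $\|\cdot\|$ depending on the leaf. The differential of a model along the leaf is then a field of endomorphisms of $\R^k$.

\begin{lem}\label{L:flat}
Every leaf $L$ has a tube with a standard model such that $\|d\Phi_0-\id\|\leqslant1/2$ along all principal leaves in the tube.
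\end{lem}

\begin{proof}
Let $\kk$ be the Lie algebra of $K$, let $\pi\colon P\to L$ be the projection, and let $\nabla$ be the Levi-Civita connection of $M$.

\emph{Step 1.} Fix $v\in V_{\prin}$ and put $\iota_r(p)=\exp(rpv)$. Dividing the derivatives of $\iota_r$ along the $K$-orbits by $r$, we see that the tangent bundles of the leaves $\iota_r(P)$ converge smoothly, as $r\to0$, to the subbundle
\[
\mathcal E=\pi^\ast TL\oplus\{Z_\zeta\mid\zeta\in\kk\}\subset\pi^\ast TM,\qquad Z_\zeta(p)=p\zeta v .
\]
The orthogonal projection $D$ of $\pi^\ast\nabla$ to $\mathcal E$ is a limit of flat connections, so it is flat. We claim that the sections $Z_\zeta$ are $D$-parallel.

We use twice that a product of three commuting skew-symmetric maps is skew-symmetric. First, it gives $\langle\eta\zeta v,\zeta'v\rangle=0$ for $\eta,\zeta,\zeta'\in\kk$. So the $Z_\zeta$ are $D$-parallel along the $K^0$-orbits, as are the pull-backs $Y$ of vector fields on $L$. Let $X$ be a $K^0$-invariant vector field on $P$. By flatness, $D_XY$ and $D_XZ_\zeta$ are also parallel along the $K^0$-orbits. Thus the quantities
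\begin{align*}
\langle D_XY,Z_\zeta\rangle(ph)&=\langle\mathrm{II}(\pi_\ast X_p,Y),ph\zeta v\rangle,\\
\langle D_XZ_\zeta,Z_{\zeta'}\rangle(ph)&=\langle h^{-1}\omega_p(X)h\,\zeta v,\zeta'v\rangle
\end{align*}
do not depend on $h\in K^0$. Here $\mathrm{II}$ is the second fundamental form of $L$, and $\omega$ is the $\mathfrak{so}(V)$-valued form of its normal connection. Now average over $h$. The first quantity vanishes because $\int h\zeta v\,dh=0$. The second vanishes because the average of $h^{-1}\omega_p(X)h$ is skew-symmetric and commutes with $\kk$. This proves the claim.

It follows that $\pi^\ast TL$ is a parallel subbundle of $\mathcal E$, so $L$ is flat. By Lemma~\ref{L:local}, $L$ is then a flat torus. Replacing $a$ by $e^wa$ with $w$ invariant under $K$, we arrange that $a$ induces an affine diffeomorphism $L\to\T/K$. Now $a$ and $\Phi_0$ are diffeomorphisms. We use them to identify $P$ with $\T$ and to let $\T$ act on the tube. The action fields restrict to parallel fields on $L$.

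\emph{Step 2.} We show that, given $\delta>0$, in a small enough tube
\begin{equation}\label{E:small}
|\langle\nabla_Y\xi^\ast,Z\rangle|\leqslant\delta\,|\xi|\,\|Y\|\,\|Z\|
\end{equation}
for all $\xi\in\R^k$ and all $Y,Z$ tangent to a principal leaf. Here $|\xi|$ is the standard norm. Write $\R^k=\mm\oplus\kk$. The differential of $\T\times V^\varepsilon\to M$ gives isomorphisms $J_{p,v}\colon\mm\oplus V\to T_{[p,v]}M$, which map $\mm\oplus\kk v$ onto the tangent space of the leaf. The trilinear forms
\[
B_{p,v}(\xi,A,A')=\langle\nabla_{J_{p,v}A}\,\xi^\ast,J_{p,v}A'\rangle
\]
converge to $B_{p,0}$ as $v\to0$, uniformly in $p$. It is thus enough to prove that $B_{p,0}(\xi,\cdot,\cdot)$ vanishes on $\mm\oplus\kk v$ for each $v\in V_{\prin}$. Let $A=\eta+\zeta v$ and $A'$ lie in this space. Then $J_{p,rv}A$ is the value of the field $(\eta+\zeta/r)^\ast$, which commutes with $\xi^\ast$. Therefore
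\[
B_{p,rv}(\xi,A,A')=\langle\nabla_{\xi^\ast}(J_{\cdot,rv}A),J_{p,rv}A'\rangle .
\]
As $r\to0$ this tends to $\langle D_\xi(\eta^\ast|_L+Z_\zeta),J_{p,0}A'\rangle$, which is zero by Step 1.

\emph{Step 3.} On a principal leaf, regard $\eta^\ast$ as a map to $\R^k$, for $\eta\in\R^k$. Since $\nabla_{\xi^\ast}\eta^\ast=\nabla_{\eta^\ast}\xi^\ast$, inequality \eqref{E:small} bounds its derivative along $s\mapsto e^{s\xi}x$ by $\delta|\xi|\,\|\eta^\ast\|$. Any point of the leaf is $x'=e^\xi x$ with $|\xi|\leqslant\sqrt k$. Choose $\delta$ with $\exp(\delta\sqrt k)\leqslant3/2$. Gronwall's inequality gives $\|\eta^\ast(x')-\eta^\ast(x)\|\leqslant\frac12\|\eta^\ast(x)\|$. The orbit map $\T\to\R^k/\Z^k$ is homotopic to the identity, so the mean value of $\eta^\ast(tx)$ over $t\in\T$ is $\eta$. Hence $\|\eta-\eta^\ast(x)\|\leqslant\frac12\|\eta^\ast(x)\|$. As $d\Phi_0(\eta^\ast(x))=\eta$, the lemma follows.
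\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}(ii)]
Construct $\Phi$ by \eqref{E:glue} from tubes as in Lemma~\ref{L:flat}. The $\varphi_\beta$ are basic, so along a principal leaf $d\Phi=\sum\varphi_\beta\,d\Phi_\beta$, and $\|d\Phi-\id\|\leqslant1/2$. Thus $|\det d\Phi/\det d\Phi_\alpha|\geqslant3^{-k}$ on the principal leaves in $U_\alpha$. This quotient is the Jacobian of the map
\[
P\to\T,\qquad p\mapsto e^{-u_\alpha[p,v]}a(p),
\]
relative to the diffeomorphism $a$. By continuity the bound holds for all $v$, so all these maps are local diffeomorphisms. Passing to the quotients by $K_v$, we see that $\Phi$ is a local diffeomorphism on every leaf. Corollary~\ref{C:criterion} concludes the proof.
\end{proof}

\subsection{Homeomorphism type of the manifold}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Proposition~\ref{P:model} gives (i) and (ii). Since the principal part is connected, any transverse map with these properties is a model after an automorphism of $\T$. So uniqueness follows from Lemma~\ref{L:unique}.

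For (iii), give $M\times\T$ the product metric. For $\theta\in T_y^\ast N$, define $|\theta|^2$ as the mean value of $|\Psi^\ast\theta|^2$ over $P_y$. This is dual to a smooth invariant metric on $N$. If $f$ is a smooth invariant function on the free part, then $f\circ\Phi$ is basic, so $|d(f\circ\Phi)|$ is constant on each leaf and equal to $|df|$. The principal parts of the two quotients are therefore isometric Riemannian manifolds. As $N$ is orientable and $\T$ is connected, the non-free orbits form a finite union of invariant submanifolds of codimension at least two. By transversality, the same codimension bound holds for their preimages. So each quotient is the metric completion of its principal part, and (iii) follows.

If $k\leqslant3$, then (iv) follows from Theorem~\ref{T:B}(i) and Corollary~\ref{C:criterion}. Let $k\geqslant4$, so that $\dim M\geqslant5$. Apply Lemma~\ref{L:block} to the product of $\id_{\Sp^1}$ with the fiberwise homotopy equivalence in the proof of Proposition~\ref{P:model}. It shows that $\Phi\times\id_{\T^{k+1}}$ is homotopic to a homeomorphism. The normal invariant of this map is the pull-back of the normal invariant of $\Phi$ in $[N,\mathrm{G}/\mathrm{Top}]$, and the projection $N\times\T^{k+1}\to N$ has a section. So the normal invariant of $\Phi$ vanishes. By the surgery exact sequence \cite[Essay V, Appendix B]{KS}, a homotopy equivalence of closed simply-connected manifolds of dimension at least five with trivial normal invariant is homotopic to a homeomorphism.
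\end{proof}

\section{$A$-foliations of codimension 2}\label{S:codim2}

In this section $N$ is a closed, simply-connected $(k+2)$-manifold with an effective $\T^k$-action, $k\geqslant3$. By \cite{KMP,Oh}, the orbit space $Q$ is a polygon, and the action is free over its interior. The isotropy over the $i$-th edge is a circle, given by a primitive vector $v_i\in\Z^k$. At a vertex the isotropy is a $2$-torus, and $v_i,v_{i+1}$ span a direct summand of rank two. The $v_i$ generate $\Z^k$.

The orbit map of any subtorus $\Sp^1\times\T'$ is null-homotopic. Indeed, contracting the loop $\Sp^1y$ deforms $(s,t)\mapsto tsy$ to $(s,t)\mapsto ty$, and we continue by induction. Every orbit is a free orbit of some subtorus, so all orbits are null-homotopic in $N$.

\subsection{Smooth structures}

We quote the following results from \cite{KS}. Let $X$ be a smooth manifold without boundary, of dimension at least five.
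\begin{enumerate}[(S1)]
\item Concordance classes of smooth structures on $X$ correspond to $[X,\TO]$, compatibly with open subsets and products. Concordant structures are diffeomorphic. A concordance given near a closed subset extends to $X$ (Essays I and IV).
\item A structure on $X\times\R^2$ which is a product near $C\times\R^2$, with $C$ closed, is concordant relative to $C\times\R^2$ to a product structure (Essay I, \S5).
\item Let $d\geqslant5$ and $j\leqslant2$. Consider a structure on $\R^j\times\T^d$ for which the projection to $\R^j$ is a smooth submersion outside a compact set. It is concordant, relative to the complement of a larger compact set, to one for which the projection is a smooth submersion everywhere.
\end{enumerate}
The last statement combines two facts (Essay V, \S2 and \S5; see also \cite{BL,Ce}). Families of smooth structures on $\T^d$ over $\D^j$ are classified, relative to the boundary, by maps $\D^j\times\T^d\to\mathrm{Top}(d)/\mathrm O(d)$. The map $\mathrm{Top}(d)/\mathrm O(d)\to\TO$ is $(d+2)$-connected.

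\begin{prop}\label{P:realize}
Let $\alpha\in[N,\TO]$. Assume that $k\geqslant6$, or that $k=5$ and $\alpha$ is given by connected sum with a homotopy sphere. Then $\alpha$ is represented by a smooth structure $M$ on $N$ in which the orbits form an $A$-foliation, for a suitable metric. If $\alpha\neq0$, this foliation is not homogeneous.
\end{prop}

\begin{proof}
Let $k\geqslant6$. The orbits over the vertices are null-homotopic, so by (S1) we can take the structure to be standard near them. The remaining singular orbits are covered by disjoint invariant sets $\R\times\T^{k-1}\times\R^2$, one for each edge. Here the isotropy circle rotates $\R^2$, a complementary subtorus acts on $\T^{k-1}$, and the two ends in the $\R$-direction lie in the standard region. By (S2) and (S3), we change the structure on these sets by a concordance, fixed at the ends, so that the projections to $\R\times\R^2$ become smooth submersions. By (S1), this can be realized near the singular orbits by a concordance of $N$. If $k=5$, we simply take the structure to be standard near all singular orbits. In both cases, the projection from the free part $\R^2\times\T^k$ to the interior of $Q$ is now a submersion outside a compact set. By (S3) we make it a submersion everywhere. Call the resulting smooth manifold $M$.

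Fix an invariant metric on $N$, and keep it near the vertex orbits. It induces circle-invariant metrics on the quotients $\R\times\R^2$, and a metric on the interior of $Q$. We extend it along the edges so that the projections to $\R\times\R^2$ are Riemannian submersions, and then over the free part so that the projection to $Q$ is one. Both extensions exist, since they only require extending a horizontal distribution and a metric on the fibers. Locally, the partition of $M$ is the preimage of the orbits of an isometric action under a Riemannian submersion. It is therefore an $A$-foliation.

Let $h\colon M\to N$ be the identity, which is smooth near the vertex orbits. We approximate its $\T^{k-1}$-coordinate along the edges, and then its $\T^k$-coordinate on the free part, by smooth maps, each time relative to the region already treated. This produces a model of the form $e^{u'}h$ with $u'$ continuous. Suppose that the foliation is homogeneous. By Corollary~\ref{C:criterion}, $e^uh$ is then a diffeomorphism for some continuous $u$. Consider
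\[
F\colon M\times[0,1]\times\T\to N\times[0,1]\times\T,\qquad F(x,s,t)=(t^{-1}e^{su(x)}h(x),s,t).
\]
Replacing the last component by $te^{-su(x)}$ gives a homeomorphism. So the first two components of $F$ form a trivial topological $\T$-bundle, and $F$ is a homotopy equivalence on its fibers. Moreover $F$ is a homeomorphism for $s=0,1$. We apply Lemma~\ref{L:block} and compose with $(y,s,t)\mapsto(ty,s,t)$. This yields a homeomorphism which is $h\times\id$ for $s=0$ and a diffeomorphism for $s=1$. Thus the structures $M\times\T$ and $N\times\T$ are concordant. By (S1) the pull-back of $\alpha$ to $N\times\T$ vanishes, and so $\alpha=0$.
\end{proof}

\subsection{Manifolds with an $A$-foliation of codimension 2}

\begin{lem}\label{L:torsion}
If $3\leqslant k\leqslant5$, then $H^4(N;\Z)$ is torsion-free.
\end{lem}

\begin{proof}
Let $N_s$ be the union of the singular orbits. The map $H^4(N,N_s)\to H^4(N)$ is dual to the map $H_{k-2}(\T)\to H_{k-2}(N)$ induced by a free orbit, so it is zero. Hence $H^4(N)$ embeds in $H^4(N_s)$. By the Mayer--Vietoris sequence, the latter group is the cokernel of
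\[
\bigoplus_{\text{vertices}}H^3(\T^{k-2})\to\bigoplus_{\text{edges}}H^3(\T^{k-1}).
\]
For $k\leqslant4$ the source vanishes and we are done. For $k=5$, Poincar\'e duality on the tori turns this into a map $\Z^r\to\bigoplus_i\Z^5/\langle v_i\rangle$, whose $i$-th component is $c\mapsto\pm c_iv_{i+1}\pm c_{i-1}v_{i-1}$. Suppose that $c\neq0$ lies in its kernel modulo a prime. Since adjacent weights remain independent, all $c_i$ are non-zero. Then $v_{i+1}$ lies in the span of $v_i$ and $v_{i-1}$ for all $i$, so the weights span a plane modulo this prime. This contradicts the fact that they generate $\Z^5$. The map is thus injective modulo every prime, and its cokernel is torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:D}]
The condition is necessary by Theorem~\ref{T:A}. Conversely, let $M$ be homeomorphic to $N$, with $n=k+2$. For $n\geqslant8$ we apply Proposition~\ref{P:realize} and (S1). For $5\leqslant n\leqslant7$ we use the theorem of Casson and Sullivan \cite{Haupt}: closed simply-connected PL manifolds of dimension at least five, without $2$-torsion in $H^4(\,\cdot\,;\Z)$, are PL homeomorphic if they are homeomorphic. It applies by Lemma~\ref{L:torsion}. Since $\mathrm{PL}/\mathrm O$ is $6$-connected, $M$ is diffeomorphic to $N$ if $n\leqslant6$, and to the connected sum of $N$ with a homotopy sphere if $n=7$. The last case is covered by Proposition~\ref{P:realize}.
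\end{proof}

\section{Non-homogeneous $A$-foliations}\label{S:examples}

\subsection{Leaves of dimension at least five}

\begin{prop}\label{P:five}
For every $k\geqslant5$ there is a non-homogeneous $A$-foliation of dimension $k$ and codimension two on a compact, simply-connected manifold.
\end{prop}

\begin{proof}
Let $Q\subset\R^2$ be a convex $k$-gon, defined by affine inequalities $\ell_1,\ldots,\ell_k\geqslant0$ in cyclic order. Its moment-angle manifold
\[
N=\{z\in\C^k\mid(|z_1|^2,\ldots,|z_k|^2)=(\ell_1(y),\ldots,\ell_k(y))\text{ for some }y\in Q\}
\]
is a transverse intersection of $k-2$ real quadrics. The standard $\T^k$-action on it has orbit space $Q$, and the weights form a basis of $\Z^k$. So $N$ is simply connected. We need a class $\alpha\neq0$ as in Proposition~\ref{P:realize}.

Let $k\geqslant6$. The first and third edges are disjoint, so $z\mapsto(z_1,z_3)/|(z_1,z_3)|$ defines a map $N\to\Sp^3$. It has a section, formed by the points over a segment joining interior points of these edges at which all other coordinates are positive. Hence $\pi_3(\TO)=\Z_2$ injects into $[N,\TO]$.

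Let $k=5$. Since $N$ is stably parallelizable, the collapse map $N\to\Sp^7$ has a stable section. As $\TO$ is an infinite loop space \cite{BV}, the group $\pi_7(\TO)=\Z_{28}$ of homotopy $7$-spheres injects into $[N,\TO]$.
\end{proof}

\subsection{Leaves of dimension four}

\begin{prop}\label{P:four}
For $q=2,3$ there is a non-homogeneous $A$-foliation of dimension four and codimension $q$ on a compact, simply-connected manifold.
\end{prop}

\begin{proof}
We start with a simply-connected $\T^4$-manifold $N=N_-\cup N_+$, split along a hypersurface $\Sp^{q-1}\times\T^4$ of free orbits.

For $q=2$, let $N=\Sp^3\times\Sp^3$ with the standard action. The orbit space $Q$ is a square, and the points with non-negative coordinates give a cross-section $\sigma\colon Q\to N$. Let $N_+=\D^2\times\T^4$ be the part over an interior disk, trivialized by $\sigma$. For $q=3$, let $N_\pm$ be two copies of the complement of an open tube around a free orbit of the standard action on $\Sp^7$.

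By Theorem~\ref{T:four} we can choose a smooth family $f_b\in\DD_4$, $b\in\Sp^{q-1}$, as follows. For $q=2$ it is a loop which is not null-homotopic. For $q=3$ it is constant, and lies outside the identity component. Let $M$ be obtained by gluing $(b,t)\in\partial N_-$ to $(b,f_b(t))\in\partial N_+$. The gluing map is homotopic to the identity, so $M$ is simply connected. The orbits form an $A$-foliation: we keep an invariant metric near the singular orbits, and extend it so that the remaining torus bundle is a Riemannian submersion.

Write $f_b(t)=e^{w(b,t)}t$, and extend $w$ smoothly to $N_-$, independently of the collar coordinate near the boundary. The map equal to $e^w\id$ on $N_-$ and to the identity on $N_+$ is a model $M\to N$. Suppose that the foliation is homogeneous. Corollary~\ref{C:criterion} gives a diffeomorphism $M\to N$ which has the form $e^{u_\pm}\id$ on $N_\pm$, with
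\[
u_-(b,t)=w(b,t)+u_+(b,f_b(t)).
\]
For $y\in N_\pm$, the function $t\mapsto u_\pm(ty)$ is an element $G_\pm(y)$ of $\DD_4^{\T_y}$. The maps $G_\pm\colon N_\pm\to\DD_4$ are continuous, and
\begin{equation}\label{E:jump}
f_b=G_+(b,1)^{-1}\circ G_-(b,1).
\end{equation}
If $y$ lies in a singular orbit, the subgroup $\DD_4^{\T_y}$ is weakly contractible by Lemma~\ref{L:low}.

For $q=3$, both halves are connected and contain singular orbits. So $G_\pm$ take values in the identity component, contradicting \eqref{E:jump}.

For $q=2$, the loop $G_+(b,1)$ extends over $\D^2$. The loop $G_-(b,1)$ is freely homotopic to $G_-\circ\sigma|_{\partial Q}$. This last loop consists of four paths, the $i$-th of which lies in $\DD_4^{C_i}$, where $C_i$ is the isotropy circle of the $i$-th edge. Each corner can be joined to the identity inside the connected group $\DD_4^{C_i\times C_{i+1}}$. This decomposes the loop into four loops in the weakly contractible groups $\DD_4^{C_i}$, so it is null-homotopic. By \eqref{E:jump} the loop $f_b$ is null-homotopic, a contradiction.
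\end{proof}

For $q=2$ the manifold $M$ is homeomorphic to $\Sp^3\times\Sp^3$ by Theorem~\ref{T:A}, and hence diffeomorphic to it, as in the proof of Theorem~\ref{T:D}.

\begin{proof}[Proof of Theorem~\ref{T:C}]
Propositions~\ref{P:five} and~\ref{P:four} give examples $M_k$ of codimension two for all $k\geqslant4$, and an example with $(k,q)=(4,3)$. For $q\geqslant4$, take the product of $M_k$ with $\Sp^{q-2}$ foliated by points. For $q=3$ and $k\geqslant5$, take the product of $M_{k-1}$ with $\Sp^2$ foliated by the orbits of a rotation. These products contain $M_k$, respectively $M_{k-1}$, as a saturated submanifold, to which a group action with the leaves as orbits would restrict. So they are not homogeneous. The last assertion follows from Theorem~\ref{T:B}(i) and the homogeneity in codimension one \cite[Theorem D]{GR}.
\end{proof}

\end{document}
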